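\documentclass[reqno,a4paper]{revtex4}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}

\begin{document}

\title{Polynomial bi-hamiltonian structures of the restricted multiple
three wave interaction system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The second Poisson bracket found by Kostov and Tsiganov for the restricted
multiple three wave interaction system is rational and is not invariant under
conjugation. They asked for a bracket without these defects. For any number $n$
of triads we give an affine-linear bracket which separates the variables and
respects the formal exchange of the amplitudes with their conjugates. It is
complex. For $n=1$ we also give a real quadratic bracket. For $n\ge2$ we prove
that the recursion operator of any real polynomial bracket, compatible with the
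canonical one and keeping the integrals in involution, is a constant plus a
nilpotent operator.
\end{abstract}
\maketitle

\section{Restricted multiple three wave interaction system}

We consider $n$ triads of waves which share one wave $u$,
\begin{equation}\label{sys}
i\frac{db_j}{d\xi}=\frac{\epsilon_j}{2}b_j-uc_j,\qquad
i\frac{dc_j}{d\xi}=-\frac{\epsilon_j}{2}c_j-u^*b_j,\qquad
i\frac{du}{d\xi}=-\sum_{j=1}^n b_jc_j^*,
\end{equation}
with distinct real mismatches $\epsilon_j$. These equations arose in the theory
of ocean waves and plasmas, and their integrability was studied in
\cite{mcl,wjb}. Reduction by the common phase of each pair $b_j,c_j$ gives the
classical Jaynes--Cummings--Gaudin model \cite{yka,bd}.

Kostov and Tsiganov \cite{kt} constructed a second Poisson bracket, compatible
with the canonical one, for which the integrals remain in involution. They noted
two defects. The bracket has denominators, which hinders quantization, and it
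does not respect the conjugation
\begin{equation}\label{conj}
u\leftrightarrow u^*,\qquad b_j\leftrightarrow b_j^*,\qquad
c_j\leftrightarrow c_j^*.
\end{equation}
They left open whether a better bracket exists.

We know of no earlier answer. The argument shift pencil used in \cite{hes} is
polynomial, but it lives on a larger space of matrices, of which the phase space
is a leaf for the constant bracket. The obstructions of Brouzet and Fernandes
(see \cite{fer,bb}) concern brackets preserved by the flow. Such invariance is
not required in \cite{kt} or in the bi-hamiltonian theory of separation of
variables \cite{fp}, and we do not assume it.

One can read (\ref{conj}) as a substitution which leaves complex coefficients
unchanged, or as complex conjugation. In the first reading
Proposition~\ref{plin} removes both defects for all $n$. In the second reading
Proposition~\ref{pone} removes them for $n=1$. Our main result,
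Theorem~\ref{main}, shows that in the second reading only degenerate brackets
exist for $n\ge2$.

\section{Lax representation}

Let $\mathscr M=\C^{4n+2}$ be the complexified phase space, on which starred and
unstarred variables are independent. We still write $|u|^2$ for $uu^*$, and so
on. The canonical bracket is
$\{u,u^*\}_0=\{b_j,b_j^*\}_0=\{c_j,c_j^*\}_0=-i$. Up to a constant factor its
symplectic form is
\[
\omega=d\alpha,\qquad \alpha=u^*du+\sum_j(b_j^*db_j-c_jdc_j^*).
\]
With this normalization $\omega$ is purely imaginary on the real phase space.

Up to a scalar factor, the Lax matrix of \cite{kt} is
$\mathscr L=\left(\begin{smallmatrix}\mathscr A&\mathscr B\\
\mathscr C&-\mathscr A\end{smallmatrix}\right)$, where
\[
\mathscr A=\frac\lambda2+\frac12\sum_j\frac{|b_j|^2-|c_j|^2}{\lambda-\epsilon_j},
\qquad
\mathscr B=-u+\sum_j\frac{b_jc_j^*}{\lambda-\epsilon_j},\qquad
\mathscr C=-u^*+\sum_j\frac{b_j^*c_j}{\lambda-\epsilon_j}.
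\]
Its eigenvalues $\pm y$ satisfy
\begin{equation}\label{curve}
y^2=\mathscr A^2+\mathscr B\mathscr C
=\frac{\lambda^2}4+J_0-\frac12\sum_{j=1}^nJ_j
+\sum_{j=1}^n\frac{K_j}{\lambda-\epsilon_j}
+\sum_{j=1}^n\frac{J_j^2}{4(\lambda-\epsilon_j)^2}.
\end{equation}
Here $J_0=|u|^2+\sum_j|b_j|^2$, $J_j=|b_j|^2+|c_j|^2$, and
\begin{equation}\label{K}
K_j=\frac{\epsilon_j}2(|b_j|^2-|c_j|^2)-ub_j^*c_j-u^*b_jc_j^*
+\text{terms quartic in }b,c,b^*,c^*.
\end{equation}
The $2n+1$ integrals $h=(J_0,\dots,J_n,K_1,\dots,K_n)$ commute, and
$\sum K_j$ is the Hamiltonian of (\ref{sys}). Real level sets are compact,
because $J_0+\dots+J_n$ is positive definite.

Put $a(\lambda)=\prod_j(\lambda-\epsilon_j)$ and $\nu=2ay$. The spectral curve
$C$ is $\nu^2=R(\lambda)$. The polynomial $R$ is monic of degree $2n+2$, the sum
of its roots is $2\sum\epsilon_j$, and its other coefficients are arbitrary.
Also $R(\epsilon_j)=J_j^2a'(\epsilon_j)^2$. On the real phase space
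\begin{equation}\label{pos}
R(\lambda)=4a^2(\mathscr A^2+|\mathscr B|^2)\ge0\qquad
\text{for }\lambda\in\mathbb R.
\end{equation}

Let $\mathcal U\subset\C^{2n+1}$ be the set of $h$ for which $R$ has simple roots
and $J_1\cdots J_n\ne0$. For $h\in\mathcal U$ the curve has genus $n$. Let
$\infty^\pm$ be the points where $y\sim\pm\lambda/2$, and let $\epsilon_j^+$ be
the point where $y\sim J_j/(2(\lambda-\epsilon_j))$. Put
\[
\mathfrak d=\infty^++\infty^-+\sum_j\epsilon_j^+,\qquad
\varpi=\Bigl(y-\frac\lambda2+\frac12\sum_{j=1}^n
\frac{J_j}{\lambda-\epsilon_j}\Bigr)d\lambda .
\]
For a tangent vector $\zeta$ to $\mathcal U$, differentiation at fixed $\lambda$
gives
\begin{equation}\label{var}
\partial_\zeta\varpi=\Bigl(\frac{\partial_\zeta R}{4a\nu}
+\frac12\sum_{j=1}^n\frac{\partial_\zeta J_j}{\lambda-\epsilon_j}\Bigr)d\lambda .
\end{equation}
This differential has at most simple poles, all on $\mathfrak d$. Its residues at
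$\infty^+$ and $\epsilon_j^+$ are $-\partial_\zeta J_0$ and $\partial_\zeta J_j$.
The map $\zeta\mapsto\partial_\zeta\varpi$ is injective, so by dimension it gives
all such differentials.

These differentials are the invariant forms on the generalized Jacobian $G$ of
$(C,\mathfrak d)$. We have $H_1(G)=H_1(C\setminus\mathfrak d)$, and there is a
projection $\pi:G\to A=\mathrm{Jac}\,C$ with kernel $\T\cong(\C^*)^{n+1}$. We
write the group laws additively. Let $F\subset\mathscr M$ be the level set over
$h$, and put $\theta_\zeta=\iota_\zeta\omega|_F$, using any lift of $\zeta$. The
next statement is of a known type \cite{bea,gav}; we need its precise form.

\begin{prop}\label{pfib}
For generic $h$ we have $F\cong G\setminus\widehat\Theta$, where
$\widehat\Theta$ is the preimage of a theta divisor $\Theta\subset A$. The flows
of $J_0,\dots,J_n$ give the action of $\T$, and $\theta_\zeta$ is the invariant
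form corresponding to $\partial_\zeta\varpi$.
\end{prop}
\textbf{Proof}:
The matrix $2a\mathscr L$ is a polynomial of degree $n+1$ with leading
coefficient $\mathrm{diag}(1,-1)$ and characteristic polynomial $\nu^2-R$. Every
such matrix comes from a point of $F$. Indeed, the residue of $\mathscr L$ at
$\epsilon_j$ plus $J_j/2$ has rank one. It therefore factors as
$(b_j,c_j)^T(b_j^*,c_j^*)$, uniquely up to the complex flow of $J_j$. The flow of
$J_0$ conjugates $\mathscr L$ by diagonal matrices.

By Beauville's theorem \cite{bea}, $PGL_2$ acts freely on the matrix polynomials
with a given smooth spectral curve, and the quotient is the complement of a theta
divisor in the Jacobian. Hence $F$ is a principal $(\C^*)^{n+1}$-bundle over such
a complement. In particular it is irreducible.

As in \cite{yka,bd}, regard the zeros $\mu_1,\dots,\mu_n$ of $\mathscr B$ as
points of $C$ with $y=\mathscr A(\mu_i)$. From
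$b_jc_j^*=-u\prod_i(\epsilon_j-\mu_i)/a'(\epsilon_j)$ we get
\[
\alpha=J_0\,d\log u-\sum_jJ_j\,d\log c_j^*+\sum_i\varpi(\mu_i),
\]
and therefore
\[
\theta_\zeta=\partial_\zeta J_0\,d\log u-\sum_j\partial_\zeta J_j\,d\log c_j^*
+\sum_i\partial_\zeta\varpi(\mu_i).
\]
The divisor $\sum\mu_i$ and the values $u,c_j^*$ determine a generic point of
$F$. Add to the Abel image of this divisor the element of
$\T=(\C^*)^{n+2}/\C^*$ with coordinates $1/u,\ 1,\ 1/c_j^*$ at
$\infty^+,\infty^-,\epsilon_j^+$. This gives an equivariant birational map
$F\dashrightarrow G$ which pulls the invariant forms back to the $\theta_\zeta$.

The $\theta_\zeta$ form a regular coframe on $F$. So the map is regular and
\'etale, and hence an open embedding. Its image is the preimage of an open subset
of $A$ isomorphic to the complement of a theta divisor. Birational self-maps of
$A$ are biregular, which completes the proof.

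\medskip
Topologically $G=A\times\T$, so the class of $\widehat\Theta$ in $H^2(G,\C)$ is
not zero. By the Gysin sequence $H^1(F,\C)=H^1(G,\C)$. Below, \emph{very general}
means outside a countable union of proper subvarieties.

\begin{prop}\label{pmon}
Let $n\ge2$.

(i) A nonzero subspace of $H^1(G,\C)$ invariant under a finite index subgroup of
$\pi_1(\mathcal U)$ contains $H^1(A,\C)$.

(ii) For very general $h$ we have $\mathrm{End}\,A=\mathbb Z$, and no proper
algebraic subgroup of $G$ maps onto $A$. Regular functions on $G$ and invertible
regular functions on $F$ are constant.
\end{prop}
\textbf{Proof}:
(i) A collision of two roots of $R$ gives a vanishing cycle
$\delta\in H_1(C\setminus\mathfrak d)$. Its monodromy is the Picard--Lefschetz
transvection along $\delta$, and the subgroup contains a power of it.

The vanishing cycles span $H_1(C\setminus\mathfrak d)$. Indeed, two roots near
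$\epsilon_j$ may collide on either side of it, and the two cycles differ by the
loop around $\epsilon_j^+$. Modulo these loops, the usual chain
$\delta_1,\dots,\delta_{2n+1}$ is a basis of
$H_1(C\setminus\{\infty^\pm\})$.

Thus a nonzero class in the subspace is nonzero on some $\delta$. Then the
subspace contains the intersection pairing $\langle\cdot,\delta\rangle$, which is
a nonzero class in $H^1(A)$. Moving along the chain, we obtain all the
$\langle\cdot,\delta_k\rangle$, and they span $H^1(A)$.

(ii) In characteristic zero the Jacobian of $\nu^2=R$ has endomorphism ring
$\mathbb Z$ if $\deg R\ge5$ and $R$ has the full symmetric Galois group
\cite{zar}. This applies for very general $h$.

A nontrivial character of $\T$ extends to $G$ exactly when the corresponding line
bundle of degree zero on $A$ is trivial. This is a closed condition on $h$. It
cannot hold identically, since the extension would define an invariant line in
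$H^1(G)$, contrary to (i). So for very general $h$ the group $G$ has no
nontrivial characters, and hence no proper subgroup mapping onto $A$.

The $\T$-weight components of a regular function on $G$ are sections of these
line bundles, so the function is constant. The divisor of an invertible function
on $F$ is a multiple of $\widehat\Theta$ with zero class. It is therefore zero,
and this function is constant too.

\section{Bi-hamiltonian structure}

We call a polynomial Poisson bracket $\{\cdot,\cdot\}_1$ on $\mathscr M$
\emph{admissible} if it is compatible with $\{\cdot,\cdot\}_0$ and the integrals
$h$ commute with respect to it. It is \emph{real} if the bracket of real
functions is real. If $P_0,P_1$ are the Poisson tensors, the recursion operator
is $N=P_1P_0^{-1}$. Put
\[
\omega_k=\omega(N^k\cdot,\cdot),\qquad \chi(t)=\det(t-N).
\]

Compatibility implies that $N$ is a Nijenhuis operator and that all $\omega_k$
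are closed \cite{ksm}. Any smooth eigenvalue $x$ of a Nijenhuis operator $N$
satisfies $dx\circ N=x\,dx$ \cite{bkm}.

The integrals commute in the second bracket exactly when $\omega_1$ vanishes on
the regular level sets, that is, when $N$ preserves their tangent spaces. Then
all $\omega_k$ vanish on them. The restriction $L=N|_F$ is a Nijenhuis operator
with the same eigenvalues as $N$. By Cartan's formula the forms
\begin{equation}\label{closed}
\theta_\zeta\circ L^k=\iota_\zeta\omega_k|_F
\end{equation}
are closed.

Introduce the linear coordinates
\[
w=-i(u+u^*),\quad Y=\frac{u-u^*}{2i},\quad
q_j=\frac{b_j+ic_j}{\sqrt2},\quad q_j^*=\frac{b_j^*-ic_j^*}{\sqrt2},\quad
r_j=\frac{b_j^*+ic_j^*}{\sqrt2},\quad r_j^*=\frac{b_j-ic_j}{\sqrt2}.
\]

\begin{prop}\label{plin}
For every $n$ the relations
\begin{gather*}
\{w,Y\}_1=iw,\qquad \{w,q_j^*\}_1=-2ir_j,\qquad \{w,r_j^*\}_1=2iq_j,\qquad
\{q_j,q_j^*\}_1=-i\epsilon_j,\qquad \{r_j,r_j^*\}_1=i\epsilon_j,\\
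\{q_j,Y\}_1=\tfrac i2q_j,\qquad \{r_j,Y\}_1=\tfrac i2r_j,\qquad
\{q_j^*,Y\}_1=-\tfrac i2q_j^*,\qquad \{r_j^*,Y\}_1=-\tfrac i2r_j^*,
\end{gather*}
with all other brackets zero, define an admissible bracket. The eigenvalues of
$N$ are $\epsilon_1,\dots,\epsilon_n$ and $n+1$ independent separation variables.
Under the substitution (\ref{conj}) this bracket changes sign, as the canonical
bracket does.
\end{prop}
\textbf{Proof}:
We use Sklyanin's method \cite{skl} and the lift of a Nijenhuis operator to a
cotangent bundle \cite{imm,bfp}. Let $x_0,\dots,x_n$ be the zeros of
\[
2\mathscr A+i(\mathscr B+\mathscr C)=\lambda+w+2\sum_j\frac{q_jr_j}
{\lambda-\epsilon_j}=\frac{\prod_i(\lambda-x_i)}{a(\lambda)} .
\]
Comparing residues and expansions at infinity, we find
\begin{equation}\label{rel}
\sum_idx_i=-dw,\qquad \sum_ix_idx_i=w\,dw-2\,d\sum_jq_jr_j,\qquad
\sum_i\frac{dx_i}{x_i-\epsilon_j}=d\log(q_jr_j).
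\end{equation}
Put $\sigma_j=(q_jq_j^*-r_jr_j^*)/2$ and
\[
y_i=\frac{\mathscr B(x_i)-\mathscr C(x_i)}{2i}
=-Y+\sum_j\frac{\sigma_j}{x_i-\epsilon_j}.
\]
Then $(x_i,y_i)$ lies on the curve (\ref{curve}). We have
$J_j=q_jq_j^*+r_jr_j^*$, and by (\ref{rel}) the form $\omega$ is the differential
of
\[
Y\,dw+\sum_j(q_j^*dq_j-r_j^*dr_j)
=\sum_iy_idx_i+\frac12\sum_jJ_j\,d\log\frac{q_j}{r_j}.
\]
So the right side is written in Darboux coordinates. Define $\omega_1$ as the
differential of
\[
\sum_ix_iy_idx_i+\frac12\sum_j\epsilon_jJ_j\,d\log\frac{q_j}{r_j}.
\]
In these coordinates $N$ is diagonal with eigenvalues $x_i,\epsilon_j$. Each
$P_1-tP_0$ is a direct sum of two-dimensional Poisson tensors, so the brackets
are compatible. On a level set the $J_j$ are constant and $y_i$ depends only on
$x_i$. Hence $\omega_1$ vanishes there.

By (\ref{rel}) the last one-form equals
\[
-\Bigl(wY+\sum_j\sigma_j\Bigr)dw+2Y\,d\sum_jq_jr_j
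+\sum_j\epsilon_j(q_j^*dq_j-r_j^*dr_j).
\]
Its differential gives the stated brackets. Finally, (\ref{conj}) fixes $w$,
changes the sign of $Y$, and exchanges $q_j\leftrightarrow r_j$ and
$q_j^*\leftrightarrow r_j^*$. The last claim is now read off from the relations.

\medskip
This is the Lie--Poisson bracket of a Lie algebra of dimension $4n+3$ with a
central element set equal to one. The corresponding quotient of the enveloping
algebra quantizes it. The bracket is not real, since
$\sum x_i=\sum\epsilon_j-w$ and $w$ is imaginary.

For one triad there is a real bracket. It is of the same kind as the brackets on
projective spaces in \cite{krr}.

\begin{prop}\label{pone}
For $n=1$ there is a real admissible quadratic bracket whose recursion operator
has the independent eigenvalues $|b_1|^2$, $J_1$, $J_0$.
\end{prop}
\textbf{Proof}:
Drop the index of $b_1,c_1$. Put $(x_1,x_2,x_3)=(|b|^2,J_1,J_0)$ and
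\[
\phi_1=\arg b-\arg c-\arg u,\qquad \phi_2=\arg c,\qquad \phi_3=\arg u .
\]
Then $\omega=i\sum dx_k\wedge d\phi_k$. Take
$\omega_1=i\sum x_k\,dx_k\wedge d\phi_k$, which defines a real compatible
bracket. The integral $K_1$ does not depend on $\phi_2,\phi_3$, so $\omega_1$
vanishes on the level sets. It has quadratic coefficients, because
\[
\sum_kx_k^2d\phi_k=|b|^2\,\mathrm{Im}(b^*db)+(2|b|^2+|c|^2)\,\mathrm{Im}(c^*dc)
+(2|b|^2+|u|^2)\,\mathrm{Im}(u^*du).
\]

\begin{thm}\label{main}
Let $n\ge2$. For every real admissible bracket there is a real constant $\kappa$
such that $N-\kappa$ is nilpotent. In particular, if $N$ is diagonalizable at a
generic point, then $P_1=\kappa P_0$.
\end{thm}

There is no assumption on the degree of the bracket, on the Jordan type of $N$,
or on invariance under the flow or the phase rotations. The nilpotent part can be
nonzero. An example is $P_1=\kappa P_0+X_{J_0}\wedge X_{J_1}$, where $X_f$
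denotes the Hamiltonian vector field of $f$.

\section{Real brackets}

We prove Theorem~\ref{main} in three stages. The eigenvalues of $N$ are first
integrals (Proposition~\ref{pint}), they are constant (Proposition~\ref{pconst}),
and they are all equal. Jordan blocks are handled by the following local
statement.

\begin{prop}\label{ploc}
Let $L$ be a holomorphic Nijenhuis operator of constant Jordan type near $z_0$,
and let $x$ be an eigenvalue with $dx\ne0$. Let $\Pi$ be its spectral projector.
Put $E=(L-x)\Pi$ and $E^0=\Pi$, and let $k$ be the least integer with $E^k=0$.
Let $\varphi$ be a vector function such that all $d\varphi\circ L^j$ are closed.

Then $d\varphi\circ\Pi$ is closed and $dx\wedge(d\varphi\circ E^{k-1})=0$. There
is a holomorphic map $z(s,\tau)$ with $z(0,x(z_0))=z_0$ and $x(z(s,\tau))=\tau$
such that
\begin{equation}\label{exp}
\varphi(z(s,\tau))=\sum_{p=0}^{k-1}\varphi_p(\tau)e^{ps},\qquad
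d\varphi(E^{k-1}z_\tau)=\psi(\tau)e^{(k-1)s}.
\end{equation}
The residue of the closed form $d\varphi\circ(L-t)^{-1}$ along $x=t$ is
$\varphi_0'(t)$. If $L$, $x$ and $z_0$ are real, the map $z$ can be chosen real.
\end{prop}
\textbf{Proof}:
The form $d\varphi\circ(L-t)^{-1}$ is rational in $t$ and has closed Taylor
coefficients at infinity, so it is closed. By contour integration
$\sum_lf^{(l)}(x)\,d\varphi\circ E^l/l!$ is closed for every holomorphic germ
$f$. The jet of $f$ is arbitrary, and hence
\begin{equation}\label{dE}
d(d\varphi\circ E^l)=-l\,dx\wedge(d\varphi\circ E^{l-1}),\qquad l=0,\dots,k.
\end{equation}
The cases $l=0$ and $l=k$ are the first two claims.

We have $dx\circ\Pi=dx$ and $dx\circ E=0$. Choose a curve $z(0,\tau)$ through
$z_0$, tangent to the image of $\Pi$, with $x=\tau$. Solve $z_s=Ez_\tau$ by the
Cauchy--Kovalevskaya theorem. Then $x(z(s,\tau))=\tau$.

Put $g_l=d\varphi(E^lz_\tau)$. Evaluating (\ref{dE}) on $(z_s,z_\tau)$ gives
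\[
\partial_sg_l=l\,g_l+\partial_\tau g_{l+1},\qquad g_k=0 .
\]
By downward induction $g_l=\sum_{p=l}^{k-1}g_{lp}(\tau)e^{ps}$. The closed form
$d\varphi\circ(1-\Pi)$ vanishes on $z_s$, so its value on $z_\tau$ does not
depend on $s$ and is zero. Thus $\varphi_s=g_1$ and $\varphi_\tau=g_0$. This
gives (\ref{exp}) with $\varphi_0'=g_{00}$.

Computed along $\tau\mapsto z(s,\tau)$, the residue is
$\sum_l(-1)^l\partial_\tau^lg_l(s,t)/l!$. It is a polynomial in $e^s$ which does
not depend on $s$. So it equals its constant term $g_{00}(t)$.

\medskip
From now on $n\ge2$ and the bracket is real and admissible. In the next proof a
moving eigenvalue produces a curve, which we identify with the spectral curve.
The identification is in the spirit of Matsusaka's characterization of Jacobians
\cite{mat}.

\begin{prop}\label{pint}
The eigenvalues of $N$ are functions of $h$.
\end{prop}
\textbf{Proof}:
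Take a very general $h$ in the image of the real phase space. Let
$\Lambda\subset F$ be a real Liouville torus. It is Zariski dense in $F$ and is a
coset of a compact subgroup of $G$. Let $\theta$ be the invariant form on $G$
with values in $\mathrm{Lie}\,G$. By (\ref{closed}), Proposition~\ref{ploc}
applies to $L=N|_F$ with $d\varphi=\theta$.

Suppose that an eigenvalue $x$ is not constant on $F$. Its minimal polynomial
$f(t)$ over $\C(F)$ is monic with regular coefficients. Denote the roots of $f$
by $x_1=x,x_2,\dots,x_d$, and fix a generic point $z_0\in\Lambda$.

A non-real eigenvalue of a Nijenhuis operator at one point of a closed connected
manifold is an eigenvalue at every point \cite[Theorem 6.1]{bkm}. Hence $x$ is
real on $\Lambda$ near $z_0$, and $f$ is a real polynomial.

\emph{Step 1. The eigenvalue is simple.}
By Proposition~\ref{ploc}, $E^{k-1}=v\otimes dx$ for a nonzero algebraic vector
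field $v$. Suppose that $k\ge2$. By (\ref{exp}) there is a curve in $\Lambda$,
polynomial in $\sigma=e^s$ in the angle coordinates, along which
$\theta(v)=\sigma^{k-1}\theta(v)(z_0)$.

A nonzero component of $\theta(v)$ satisfies an algebraic equation with
coefficients regular on $F$. Since $z_0$ is generic, the leading coefficient is
nonzero at $z_0$, so the roots are bounded near $z_0$. The polynomial curve is
defined for all real $\sigma$, and the equation holds along it by analyticity.
By Weyl's theorem on polynomial sequences in a torus, the curve returns
arbitrarily close to $z_0$ for arbitrarily large $\sigma$. This contradicts
boundedness.

Thus $k=1$. The projectors of the conjugate eigenvalues are $v_i\otimes dx_i$,
with $v_1=v$ and $dx_i(v_j)=\delta_{ij}$. The form $\eta=\theta(v)\,dx$ is closed,
so $\theta(v)$ is locally a function of $x$.

\emph{Step 2. The level sets of $x$ are translates of one another.}
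Let $F'=\{f=0\}\subset F\times\C$. Let $\Gamma$ be the smooth projective curve
whose function field is the algebraic closure of $\C(x)$ in $\C(F')$. The map
$\gamma:F'\dashrightarrow\Gamma$ has irreducible generic fibres. Denote by
$D_\gamma$ the closures of their images in $G$. The components of $\theta(v)$ are
rational on $F'$ and algebraic over $\C(x)$. So $\eta$ is a meromorphic form on
$\Gamma$.

The flow of $v$ carries a germ of $D_\gamma$ to a germ of a nearby $D_{\gamma'}$
by the translation $\int_\gamma^{\gamma'}\eta$. By irreducibility the whole
hypersurfaces are translates. Hence for generic $\gamma$
\[
D_\gamma=W+p(\gamma),\qquad p:\Gamma\dashrightarrow G/S,\qquad
dp=\eta\bmod\mathrm{Lie}\,S,
\]
where $W$ is a fixed hypersurface and $S$ is its stabilizer. The map $p$ is
rational because its graph is constructible. It is not constant.

The closure of $F'$ in $G\times\C$ is $S$-invariant, and therefore so are the
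coefficients of $f$. One of them is not constant. By Proposition~\ref{pmon} its
polar set is $\widehat\Theta$. So $\pi(S)$ preserves $\Theta$, which forces
$S\subset\T$. We obtain a map $\bar p=\pi\circ p:\Gamma\to A$ with
$d\bar p=\pi_*\eta$.

Put $\gamma_i(z)=\gamma(z,x_i(z))$. The Abel image of $\sum_i\gamma_i(z)$ defines
a rational map $G\dashrightarrow\mathrm{Jac}\,\Gamma$. Up to translation it is
$\Phi\circ\pi$ for a homomorphism $\Phi:A\to\mathrm{Jac}\,\Gamma$. Along $v$ only
$\gamma_1$ moves. Differentiating along $v$ therefore shows that
$\Phi\circ\bar p$ is the Abel map of $\Gamma$, up to translation. So the
homomorphism $\mathrm{Jac}\,\Gamma\to A$ induced by $\bar p$ has a left inverse.
Since $A$ is simple, either this homomorphism is an isomorphism or $\Gamma$ is
rational.

\emph{Step 3. The case of an isomorphism.}
Since $\mathrm{End}\,A=\mathbb Z$, the principal polarization of $A$ is unique.
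By Torelli's theorem we may identify $\Gamma$ with $C$ so that $\bar p$ is the
Abel map up to translation. The sign is absorbed by the hyperelliptic involution.

Take a real $\zeta$ with all $\partial_\zeta J_j=0$, including $j=0$. Then
$\theta_\zeta(v)\,dx=\partial_\zeta\varpi=\ell(\lambda)\,d\lambda/\nu$. By
(\ref{var}), $\ell$ is an arbitrary real polynomial of degree less than $n$. The
values $\theta_\zeta(v)$ are imaginary on $\Lambda$. Taking $\ell=1$ and
$\ell=\lambda$, we see that
\[
\frac1\nu\frac{d\lambda}{dx}\qquad\text{and}\qquad
\frac\lambda\nu\frac{d\lambda}{dx}
\]
are imaginary on an interval of real $x$. So $\lambda$ is real and $\nu$ is
imaginary there. Then $R\le0$ on a real interval, which contradicts (\ref{pos}).

\emph{Step 4. The rational case.}
Suppose that $x$ has two distinct poles on $\Gamma$. Take a function $\psi$ on
$\Gamma$ whose only zero and only pole are these points. Both $\psi$ and $1/\psi$
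are integral over $\C[x]$, so $\prod_i\psi(\gamma_i)$ is an invertible regular
function on $F$. Its derivative along $v$ is not zero, contrary to
Proposition~\ref{pmon}. Thus $x$ has a single pole $\gamma_\infty$.

Since $f$ is real, $\Gamma$ has a real structure. Its real locus is a circle
containing $\gamma_\infty$ and an arc through $\gamma_1(z_0)$. The map $\bar p$
is constant, so we may choose $W$ with $p(\Gamma)\subset\T/S$ and
$p(\gamma_1(z_0))=0$.

On the arc $\theta(v)$ is real and tangent to $\T$. It is therefore a real
combination of the periodic fields $X_{J_0},\dots,X_{J_n}$. Every character of
$\T/S$, composed with $p$, thus has modulus one on the arc and hence on the whole
circle. So $p$ is regular at $\gamma_\infty$.

At each point of $D_\gamma\cap F$ the number $x(\gamma)$ is an eigenvalue of $L$,
and $x(\gamma)\to\infty$ as $\gamma\to\gamma_\infty$. Hence
$W+p(\gamma_\infty)$ does not meet $F$ and equals $\widehat\Theta$. Then $S=\T$
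and $p$ is constant, which is a contradiction.

So the coefficients of $\chi$ are constant on the very general real level sets.
These fill a dense subset of the real phase space. The coefficients therefore
commute with $h$ and are rational functions of $h$.

\begin{prop}\label{pconst}
The eigenvalues of $N$ are constant.
\end{prop}
\textbf{Proof}:
Suppose that $x(h)$ is a nonconstant eigenvalue. The form
$\Omega_t=\omega((N-t)^{-1}\cdot,\cdot)$ is closed. It is regular along each
level set with $\chi(t;h)\ne0$ and vanishes on it. Every cycle $\delta\in H_1(F)$
therefore gives a closed meromorphic form on the base,
\[
\rho_{t,\delta}(\zeta)=\oint_\delta\iota_\zeta\Omega_t .
\]

\emph{Step 1. These forms have no residues.}
At a generic $h$, take $t=x(h)$. The residues along $x=t$ define a class
$\mathsf r\in H^1(G,\C)$, which is flat along the level sets of $x$.

Pass to a Zariski open subset $Z$ of a finite cover of $\mathcal U$ on which $x$
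is single valued. After shrinking $Z$, the components $Z_0$ of the level sets of
$x$ are the fibres of a locally trivial fibration. The image of $\pi_1(Z_0)$ is
then normal in $\pi_1(Z)$. So the classes fixed by $\pi_1(Z_0)$ form a
$\pi_1(Z)$-invariant subspace.

If $\mathsf r\ne0$, this subspace contains $H^1(A)$ by Proposition~\ref{pmon}.
The period matrix of $C$ is then a single valued holomorphic map from the
algebraic variety $Z_0$ to the Siegel domain. That domain has a bounded
realization, so the map is constant. By Torelli's theorem the roots of $R$ on
$Z_0$ are fixed up to a M\"obius transformation, and $\dim Z_0\le3$. But
$\dim Z_0=2n\ge4$. Hence $\mathsf r=0$.

\emph{Step 2. The eigenvalue does not depend on the $K_j$.}
The field $X_x$ preserves $N$, because $\iota_{X_x}\omega_1$ is a constant
multiple of the closed form $x\,dx$. Suppose that $X_x$ is not tangent to $\T$.
By Proposition~\ref{pmon} its flow is Zariski dense in a very general $G$. So $L$
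is translation invariant, and $N$ descends to a real rational operator $\bar N$
on the base, with $\theta_\zeta\circ L=\theta_{\bar N\zeta}$.

Since $\omega_1$ is closed, so are the forms
$\zeta\mapsto\oint_\delta\partial_{\bar N\zeta}\varpi$. For constant fields
$\zeta,\zeta'$ the differential
\[
\partial_\zeta(\partial_{\bar N\zeta'}\varpi)
-\partial_{\zeta'}(\partial_{\bar N\zeta}\varpi)
\]
therefore has zero periods on $C\setminus\mathfrak d$, and equals $dg$ for a
rational function $g$. Its poles on $\mathfrak d$ are at most simple, so they are
absent. By (\ref{var}), its polar parts at the roots $\lambda_k$ of $R$ are those
of
\[
-\bigl(\partial_\zeta R\,\partial_{\bar N\zeta'}R
-\partial_{\zeta'}R\,\partial_{\bar N\zeta}R\bigr)\frac{d\lambda}{8a\nu^3}.
\]
Apply the residue theorem to $g\,\ell(\lambda)\,d\lambda/\nu$ with $\deg\ell<n$.
It shows that $\bar N$ is symmetric with respect to
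\[
Q(\zeta,\zeta')=\sum_{k=1}^{2n+2}
\frac{\ell(\lambda_k)\,\partial_\zeta R(\lambda_k)\,
\partial_{\zeta'}R(\lambda_k)}{a(\lambda_k)R'(\lambda_k)^2}.
\]
This form is a contraction of the Donagi--Markman cubic \cite{dm}.

Consider the polynomials $R$ with two simple real roots to the right of all the
$\epsilon_j$ and $2n$ simple real roots to the left. They have
$R(\epsilon_j)>0$, so they give an open set of real $h$. These values lie outside
the image of the real phase space, but $\bar N$ is rational and hence is real
there too.

Take $\ell=1$ for even $n$ and $\ell=\lambda-\epsilon_1$ for odd $n$. Then
$\ell/a>0$ at every root. For $\zeta\ne0$ the polynomial $\partial_\zeta R$ is
nonzero of degree at most $2n$, so $Q$ is positive definite. Thus $\bar N$ is
diagonalizable on this open set, and hence generically.

It follows that
$\rho_{t,\delta}(\zeta)=\oint_\delta\partial_{(\bar N-t)^{-1}\zeta}\varpi$ has at
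most a simple pole along $x=t$. The pole is present for some $\delta$, because a
nonzero differential (\ref{var}) has a nonzero period. A closed form with a
simple pole has a nonzero residue, contrary to Step 1.

\emph{Step 3. The eigenvalue does not depend on the $J_j$.}
By Step 2, applied to every eigenvalue, $\chi$ depends only on
$J=(J_0,\dots,J_n)$. It is polynomial in $J$, as one sees by restricting it to
\[
u=c_j=1,\qquad u^*=J_0,\qquad c_j^*=J_j,\qquad b_j=b_j^*=0 .
\]
Write $X_x=\sum_kx^{(k)}X_{J_k}$, where $x^{(k)}=\partial x/\partial J_k$, and
decompose $\omega_1$ into its finitely many $\T$-weight components. On forms of a
given weight, the Lie derivative along $X_x$ is the sum of two operators. One is
multiplication by the value of the weight on $(x^{(k)})$. The other is
$\sum_kdx^{(k)}\wedge\iota_{X_{J_k}}$, which is nilpotent. Hence every weight
occurring in $\omega_1$ vanishes on $(x^{(k)})$.

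Let $\T'\subset\T$ be the identity component of the stabilizer of $N$. Let
$\varphi$ be its moment map, which is linear in $J$. We have shown that the
gradient of every eigenvalue lies in $\mathrm{Lie}\,\T'$. So
$\chi=\chi(t;\varphi)$ is a polynomial in $t$ and $\varphi$.

The forms $d\varphi\circ N^j$ are closed, since $\T'$ preserves the closed forms
$\omega_j$. They vanish on the level sets, so they come from the base. Therefore
the components of $d\varphi\circ(N-t)^{-1}$ are constant multiples of the forms
$\rho_{t,\delta}$ for circles $\delta$ in $\T'$. By Step 1 they have no residues.

Now apply Proposition~\ref{ploc} to $N$ on $\mathscr M$. The term $\varphi_0$ in
(\ref{exp}) is constant, and
\[
\chi\Bigl(\tau;\ \varphi_0+\sum_{p\ge1}\varphi_p(\tau)e^{ps}\Bigr)=0 .
\]
This is a polynomial identity in $e^s$. Its constant term gives
$\chi(\tau;\varphi_0)=0$ for all $\tau$ in an open set. That is impossible,
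because $\chi$ is monic.

\medskip\noindent
\textbf{Proof of Theorem~\ref{main}}:
By Proposition~\ref{pconst}, the spectral projectors $\Pi_\kappa$ are polynomials
in $N$ with constant coefficients. Hence
$\omega(\Pi_\kappa\cdot,\cdot)=d\alpha_\kappa$ for polynomial one-forms
$\alpha_\kappa$, which are closed on the level sets. Let $m_\kappa>0$ be the rank
of $\Pi_\kappa$ on $TF$, so that $\sum m_\kappa=2n+1$.

Consider the real orbit $|u|=1$, $b=c=0$ of $J_0$. By (\ref{K}), the transversal
quadratic parts of $J_j$ and $K_j$ are Hermitian forms in $(b_j,c_j)$. Their
matrices are the identity and a traceless matrix with eigenvalues
$\pm(1+\epsilon_j^2/4)^{1/2}$. So this compact orbit is nondegenerate and
elliptic.

By the normal form of Eliasson, Dufour and Molino (see \cite{mz}), the system
near such an orbit is smoothly and symplectically equivalent to the standard
torus fibration near $S^1\times\{0\}$ in $T^*S^1\times\C^{2n}$. Let
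$I_0,\dots,I_{2n}$ be the actions, with $I_k\ge0$ for $k\ge1$, and let
$\delta_0,\dots,\delta_{2n}$ be the corresponding cycles.

The cycle $\delta_1$ does not lie in $H_1(\T,\C)$. Otherwise $I_1$ would be a
linear combination of $J_1,\dots,J_n$, as it vanishes to second order on the
orbit. But its Hermitian quadratic part has rank one, while such combinations
have even rank.

Define $I_k^\kappa$ by integrating $\alpha_\kappa$ over $\delta_k$, with the same
constant factor by which $\alpha$ gives $I_k$. These functions are smooth in $I$
up to the boundary, and $I_1^\kappa=0$ on the face $I_1=0$. The matrices
$M_\kappa=\partial I^\kappa/\partial I$ add up to the identity.

The matrix $M_\kappa$ represents the cohomology classes of the closed forms
$\theta_\zeta\circ\Pi_\kappa$ on the Liouville torus. Any $m_\kappa+1$ of these
forms have zero wedge product. The cohomology of a torus is an exterior algebra,
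so $\mathrm{rank}\,M_\kappa\le m_\kappa$. Therefore the $M_\kappa$ are
complementary projectors of ranks $m_\kappa$.

On the face $I_1=0$ each covector $dI_1\circ M_\kappa=dI_1^\kappa$ is
proportional to $dI_1$. So, near an interior point of the face, exactly one
eigenvalue $\kappa_0$ has $dI_1\circ M_{\kappa_0}=dI_1$ on the face. It is real,
since $M_{\bar\kappa}=\overline{M_\kappa}$. Put
\[
\alpha'=\sum_{\kappa\ne\kappa_0}\alpha_\kappa,\qquad
I_1'=\sum_{\kappa\ne\kappa_0}I_1^\kappa .
\]
The real vector field $M_{\kappa_0}\,\partial/\partial I_1$ is transversal to the
face and is annihilated by $dI_1'=dI_1\circ(1-M_{\kappa_0})$. Since $I_1'=0$ on
the face, $I_1'$ vanishes on an open set.

The periods of $\alpha'$ are holomorphic in $h$. By analytic continuation its
class in $H^1(F)=H^1(G)$ annihilates all monodromy images of $\delta_1$. The
annihilator of these images is an invariant subspace. It does not contain
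$H^1(A)$, because $\delta_1\notin H_1(\T,\C)$. By Proposition~\ref{pmon} it is
zero.

Hence all periods of $\alpha'$ vanish and $M_{\kappa_0}=1$. So $\kappa_0$ is the
only eigenvalue of $N$, which proves the theorem.

\medskip
Thus for $n\ge2$ no real polynomial bracket gives any separation of variables
through the eigenvalues or eigenspaces of its recursion operator.
Propositions~\ref{plin} and~\ref{pone} show that neither reality nor the
condition $n\ge2$ can be dropped. We have not classified the nilpotent parts
allowed by Theorem~\ref{main}, and the theorem does not cover real brackets with
rational or merely smooth coefficients.

\begin{thebibliography}{99}
\bibitem{mcl} C. R. Menyuk, H. H. Chen, Y. C. Lee, Phys. Rev. A \textbf{27},
1597 (1983).
\bibitem{wjb} S. Wojciechowski, Z. Jiang, R. K. Bullough, Phys. Lett. A
\textbf{117}, 399 (1986).
\bibitem{yka} E. A. Yuzbashyan, V. B. Kuznetsov, B. L. Altshuler,
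\emph{Integrable dynamics of coupled Fermi--Bose condensates},
arXiv:cond-mat/0506782.
\bibitem{bd} O. Babelon, B. Dou\c cot, \emph{Higher index focus-focus
singularities in the Jaynes--Cummings--Gaudin model}, arXiv:1312.6087.
\bibitem{kt} N. A. Kostov, A. V. Tsiganov, \emph{New Lax pair for restricted
multiple three wave interaction system, quasiperiodic solutions and
bi-hamiltonian structure}, arXiv:0705.4363.
\bibitem{hes} G. Hesketh, \emph{Baker--Akhiezer realization and reconstruction
for three-wave interactions in canonical multiwave Hamiltonians},
arXiv:2611.29831.
\bibitem{fer} R. L. Fernandes, J. Dynam. Differential Equations \textbf{6}, 53
(1994).
\bibitem{bb} H. Boualem, R. Brouzet, \emph{Generically, Arnold--Liouville systems
cannot be bi-Hamiltonian}, arXiv:2105.11123.
\bibitem{fp} G. Falqui, M. Pedroni, Math. Phys. Anal. Geom. \textbf{6}, 139
(2003).
\bibitem{bea} A. Beauville, Acta Math. \textbf{164}, 211 (1990).
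\bibitem{gav} L. Gavrilov, \emph{Generalized Jacobians of spectral curves and
completely integrable systems}, arXiv:solv-int/9810001.
\bibitem{zar} Yu. G. Zarhin, \emph{Hyperelliptic jacobians without complex
multiplication}, arXiv:math/9909052.
\bibitem{ksm} Y. Kosmann-Schwarzbach, F. Magri, Ann. Inst. H. Poincar\'e Phys.
Th\'eor. \textbf{53}, 35 (1990).
\bibitem{bkm} A. V. Bolsinov, A. Yu. Konyaev, V. S. Matveev, \emph{Nijenhuis
geometry}, Adv. Math. \textbf{394}, 108001 (2022), arXiv:1903.04603.
\bibitem{skl} E. K. Sklyanin, Prog. Theor. Phys. Suppl. \textbf{118}, 35 (1995).
\bibitem{imm} A. Ibort, F. Magri, G. Marmo, J. Geom. Phys. \textbf{33}, 210
(2000).
\bibitem{bfp} C. Bartocci, G. Falqui, M. Pedroni, \emph{A geometric approach to
the separability of the Neumann--Rosochatius system}, arXiv:nlin/0307021.
\bibitem{krr} S. Khoroshkin, A. Radul, V. Rubtsov, Commun. Math. Phys.
\textbf{152}, 299 (1993).
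\bibitem{mat} T. Matsusaka, \emph{On a characterization of a Jacobian variety},
Mem. Coll. Sci. Univ. Kyoto Ser. A \textbf{32}, 1 (1959).
\bibitem{dm} R. Donagi, E. Markman, \emph{Spectral curves, algebraically
completely integrable Hamiltonian systems, and moduli of bundles},
arXiv:alg-geom/9507017.
\bibitem{mz} E. Miranda, Nguyen Tien Zung, \emph{Equivariant normal form for
nondegenerate singular orbits of integrable Hamiltonian systems},
arXiv:math/0302287.
\end{thebibliography}

\end{document}
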